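\documentclass[11pt]{article}
\usepackage{amsmath,amsthm,amssymb,enumerate,a4wide}
\newcommand{\comp}{\mathcal L}
\newcommand{\eps}{\varepsilon}
\newcommand{\E}{\mathbb E}
\newcommand{\cS}{\mathcal S}
\newcommand{\stage}[1]{\medskip\noindent\textbf{Stage #1:}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{question}[theorem]{Question}

\title{Waiters who beat the random graph}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In each round of the $(q:1)$ Waiter-Client game on $K_n$, Waiter offers $q+1$ new edges and Client keeps one of them. Bednarska-Bzd\c ega, Hefetz, Krivelevich and \L uczak showed that the order $\comp(n,q)$ of the largest component Waiter can force has a phase transition at $q\approx n$. We sharpen both sides of their theorem. For $q\sim n/c$ we prove that $\comp(n,q)\sim \ln n/(c-1-\ln c)$ if $c<1$, and that $\comp(n,q)\sim\min\{c/2,\,c-1+e^{-c}\}\,n$ if $3/2\le c<2$. For $q\sim(1-\eps)n$ they conjectured that $\comp(n,q)=2(n-q-1)$. We show that this fails by a linear amount for every $0<\eps<1/2$, and that for small $\eps$ the truth lies between $2.1\eps n$ and $2.5\eps n$. We also prove that the threshold bias for forcing a cycle is $(\kappa+o(1))n$ with $\kappa=1.0332\ldots$, which disproves their other conjecture.
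\end{abstract}

\section{Introduction}

A recurring theme in the theory of positional games (see~\cite{TTT,HKSS}) is that a game between two perfect players often ends the way a game between two random players typically does. This principle is known as the \emph{probabilistic intuition}. We ask how far it can be trusted at the level of constant factors, for Waiter-Client games with a linear bias.

These games were introduced by Beck~\cite{Beck} under the name Picker-Chooser. In the $(q:1)$ game on $E(K_n)$, Waiter repeatedly offers $q+1$ edges which have not been offered before. Client takes one of them and the others are discarded. When fewer than $q+1$ edges remain, they are discarded too. If $q=(1+o(1))n/c$, then Client's final graph has average degree $c+o(1)$, so the natural benchmark is the random graph $G(n,c/n)$. Let $\comp(n,q)$ be the largest $L$ such that Waiter can force a component with at least $L$ vertices in Client's graph.

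Bednarska-Bzd\c ega, Hefetz, Krivelevich and \L uczak~\cite[Theorem 1.1]{BHKL} proved that
\[
\comp(n,q)=O(\eps^{-2}\ln n)\ \text{ if } q\ge(1+\eps)n,\qquad
\comp(n,q)\ge\min\{n,2\eps n-2\}\ \text{ if } q\le(1-\eps)n .
\]
They also showed that $\comp(n,q)=\Omega(\ln n)$ for every linear bias, and that $\comp(n,q)=n$ exactly when $q\le\lfloor n/2\rfloor-1$. Their second bound agrees, to first order in $\eps$, with the order of the giant component of the random graph. They conjectured that it is optimal, that is, that $\comp(n,q)=\min\{n,2(n-q-1)\}$ for $q=(1-\eps)n$. We know of no later improvement of these bounds. The closest recent result is a theorem of Nenadov~\cite{Nen}, by which Waiter can match the random threshold of any increasing property up to a factor of $128$ in the bias.

Our first result says that below the phase transition the probabilistic intuition is correct, including the constant.

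\begin{theorem}\label{th:sub}
If $0<c<1$ is fixed and $q=(1+o(1))n/c$, then
\[
\comp(n,q)=(1+o(1))\,\frac{\ln n}{c-1-\ln c}\,.
\]
Moreover, for every $n$ and every $\eps>0$, if $q+1=(1+\eps)n$, then
\[
\comp(n,q)\le\frac{\ln(3+\eps^3n)}{\ln(1+\eps)-\eps/(1+\eps)}\,.
\]
\end{theorem}

For $\eps\to0$ and $\eps^3n\to\infty$ the last bound is $(2+o(1))\eps^{-2}\ln(\eps^3n)$, as in the random graph (see~\cite{JLR}).

Above the phase transition we first give a strategy for Client. For $c>1$ put
\[
t_j=\frac{j^{j-2}c^{j-1}e^{-jc}}{j!},\qquad
\Lambda_k(c)=1-k\Big(1-\frac c2\Big)+\sum_{j<k}(k-j)t_j,\qquad
\Lambda(c)=\min_{k\ge1}\Lambda_k(c).
\]

\begin{theorem}\label{th:upper}
If $1<c<2$ is fixed and $q=(1+o(1))n/c$, then $\comp(n,q)\le(\Lambda(c)+o(1))n$. Moreover, $\limsup_{c\downarrow1}\Lambda(c)/(c-1)<2.5$.
\end{theorem}

The random graph $G(n,c/n)$ has about $t_jn$ components of order $j$, so $\Lambda(c)n$ is the number of vertices left after deleting its $(1-c/2)n$ smallest components. In other words, the most Waiter can hope for is to use the redundant edges of the random graph to attach its largest small components to the giant. Theorem~\ref{th:upper} also gives $\comp(n,q)=o(n)$ whenever $q=n-o(n)$, which answers a question in~\cite[Section 5]{BHKL}.

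Our main result shows that Waiter attains this bound for $n/2<q\le 2n/3$, and that he beats the conjectured value in the whole range $n/2<q<n$.

\begin{theorem}\label{th:super}
Let $0<\eps<1/2$ be fixed, let $c=1/(1-\eps)$, let $q=(1-\eps+o(1))n$ and let $n$ be sufficiently large.
\begin{enumerate}[{\bf(i)}]
\item If $\eps\ge1/3$, then $\comp(n,q)=\big(\min\{c/2,\;c-1+e^{-c}\}+o(1)\big)n$.
\item There is $\eta=\eta(\eps)>0$ such that $\comp(n,q)\ge(2\eps+\eta)n$.
\item If $\eps$ is sufficiently small, then $2.1\eps n\le\comp(n,q)\le2.5\eps n$.
\end{enumerate}
\end{theorem}

For example, at $q=2n/3$ the answer is $0.723\ldots n$, whereas the conjecture predicts $2n/3$. By (iii), the probabilistic intuition fails already in the first order term.

\medskip

We now turn to cycles. Theorem 1.4 of~\cite{BHKL} states that Client can keep his graph acyclic if $q\ge1.1n$, while Waiter can force a pancyclic graph if $q/n$ is a small constant. It is also shown there that Waiter can force a cycle if $q\le(1-\eps)n$, and it is conjectured that Client can avoid cycles for every $q\ge(1+\eps)n$. Hefetz, Krivelevich and Tan~\cite{HKT} proved that the threshold bias for forcing a $K_t$-minor is $(1+o(1))n$ for every fixed $t\ge4$. The case $t=3$ turns out to be different. Let $\kappa=1.0332\ldots$ be the solution of
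\[
\sum_{k\ge3}\frac{\kappa^{-k}}{2k}=1 .
\]

\begin{theorem}\label{th:cycle}
If $q+1\ge\kappa n$, then Client can keep his graph acyclic. If $\eps>0$ is fixed, $n$ is sufficiently large and $q\le(\kappa-\eps)n$, then Waiter can force a cycle.
\end{theorem}

A few words about the methods. Client's strategies come from an extension of the Erd\H os--Selfridge potential method to supermodular functions. Waiter imitates a random process by offering only edges between which Client has no meaningful choice. Offering edges of roughly equal value is also the idea behind the strategy in~\cite{Nen}. Waiter improves on the random process by saving the edges which it would waste, and spending them at the end.

\section{Preliminaries}

Throughout, $b=q+1$. An edge is \emph{free} if it has not been offered, and components always refer to Client's current graph. We allow Waiter to offer more than $b$ edges: he offers $b$ of them and regards the rest as discarded. In particular, a smaller bias never hurts him (see~\cite[Proposition 2.3]{BHKL}). Once a strategy has achieved its goal, Waiter plays arbitrarily.

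A function $f$ on the subsets of a finite set $X$ is \emph{supermodular} if, for every $e\in X$, the increment $f(A\cup\{e\})-f(A)$ is a non-decreasing function of $A\subseteq X\setminus\{e\}$. Let $X_p$ be the random subset containing each element independently with probability $p$.

\begin{lemma}\label{lem:super}
Let $f$ be a non-decreasing supermodular function on the subsets of $X=E(K_n)$. Client can ensure that his final edge set $C$ satisfies $f(C)\le\E f(X_{1/b})$.
\end{lemma}

\begin{proof}
Let $p=1/b$. If Client currently owns $C$ and $F$ is the set of free edges, put $\Psi=\E f(C\cup F_p)$. Suppose that Waiter offers a set $O$, and for $S\subseteq O$ let $g(S)=\E f(C\cup S\cup(F\setminus O)_p)$. Since $g$ is supermodular, $g(S)\ge g(\emptyset)+\sum_{e\in S}(g(\{e\})-g(\emptyset))$. Therefore
\[
\Psi=\E g(O_p)\ge\frac1b\sum_{e\in O}g(\{e\}).
\]
If Client takes $e$, the new value of $\Psi$ is $g(\{e\})$, so he can prevent $\Psi$ from increasing. After his last move $f(C)\le\Psi$, as $f$ is non-decreasing.
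\end{proof}

When $f$ counts the members of a given family which are contained in $C$, this is Beck's version~\cite{TTT} of the Erd\H os--Selfridge criterion~\cite{ES}. The lemma is a game analogue of the supermodular comparison for negatively associated random variables~\cite{CV}.

\medskip

Several of Waiter's strategies start by growing trees. He declares some vertices to be \emph{seeds}. A vertex is \emph{untouched} if it is isolated and not a seed. Waiter offers only edges with exactly one untouched end. Thus every seed lies in its own tree, and all edges between untouched vertices remain free. A vertex of a tree is \emph{fresh} if all its edges to untouched vertices are free. A vertex is fresh at the moment it joins a tree. We use two kinds of rounds.

For \emph{trials} we fix integers $r\ge2$ and $k\ge1$, and we need at least $k\lceil b/r\rceil$ untouched vertices at all times. Every vertex of a tree receives $k$ \emph{tokens}. To spend a token of $v$ is to offer $\lceil b/r\rceil$ free edges from $v$ to untouched vertices. A tree spends the tokens of its older vertices first. In a trial, $r$ trees spend one token each in the same round. Exactly one of them \emph{succeeds}, gaining a vertex and $k$ tokens.

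In an \emph{extension} of a tree, Waiter offers $b$ free edges from this tree to untouched vertices. He uses only the vertices which were fresh at its first extension and those added since. He takes them from oldest to newest, and passes a vertex only when it has no free edge to an untouched vertex.

\begin{lemma}\label{lem:ext}
Let $n<2b$ and $x_1\ge x_2\ge\dots>0$. Suppose that a tree with $w$ fresh vertices is extended $j$ times, with at least $x_i$ untouched vertices at the time of the $i$th extension. Then it has at least $w-1+\sum_{i=1}^j(1-b/x_{i+2})$ fresh vertices afterwards.
\end{lemma}

\begin{proof}
Give weight $1/x_{i+2}$ to each edge offered in the $i$th extension. If Waiter passes a vertex in the $i$th extension, then he has offered at least $x_i$ edges from it. Since $n<2b$, all of them were offered in extensions $i-2$, $i-1$ and $i$, so their total weight is at least $1$. Hence he passes at most $\sum_{i\le j}b/x_{i+2}$ of the $w+j$ available vertices, and at most one more is partly used.
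\end{proof}

The last lemma lets Waiter join many components with almost no waste. It is an approximate statement, and the corresponding exact statement about spanning trees is false~\cite{AGN}. Its proof combines Bor\r uvka's spanning tree algorithm with sprinkling.

\begin{lemma}\label{lem:merge}
Let $\gamma>0$ and $K$ be constants and let $q=O(n)$. Let $S_1,\dots,S_N$ be sets of at most $K$ vertices lying in distinct components. Let $W$ be the union of these components and let $Y\subseteq W$. Suppose that $E_1,\dots,E_N,R$ are disjoint sets of free edges inside $W$ such that
\begin{enumerate}[{\bf(i)}]
\item every edge of $E_i$ meets $S_i$, and $|E_i|\ge b+\gamma n$ for all but $o(n)$ indices $i$;
\item for every fixed $\delta>0$, any two disjoint subsets of $Y$ of size at least $\delta n$ are joined by $\Omega(n^2)$ edges of $R$.
\end{enumerate}
Then Waiter can force a component containing all but $o(n)$ vertices of $Y$.
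\end{lemma}

\begin{proof}
Every component in $W$ will have a \emph{leader}, that is, an index $i$ such that it contains $S_i$ and $E_i$ is unused. Suppose that some component has at most $\gamma n/K$ vertices and its leader satisfies $|E_i|\ge b+\gamma n$. At most $\gamma n$ edges of $E_i$ lie inside this component, and Waiter offers $b$ of the others. The component merges with another one, whose leader is retained. When no such round is possible, $W$ consists of $o(n)$ components.

Now Waiter offers $b$ edges of $R$ joining distinct components, for as long as he can. This lasts $o(n)$ rounds. So at the end only $o(n^2)$ edges of $R$, free or not, join distinct components. If every component missed $\delta n$ vertices of $Y$, we could split the components into two groups with at least $\delta n/3$ vertices of $Y$ each. This would contradict (ii).
\end{proof}

Theorems~\ref{th:sub}, \ref{th:upper} and~\ref{th:super} are proved in Section~\ref{sec:comp}, and Theorem~\ref{th:cycle} in Section~\ref{sec:cyc}. Section~\ref{sec:open} lists what remains open.

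\section{The largest component}\label{sec:comp}

We begin below the phase transition. The upper bound refines the count of tuples of paths in~\cite{BHKL}, in the spirit of the tree-graph inequalities of Aizenman and Newman~\cite{AN}.

\begin{proof}[Proof of Theorem~\ref{th:sub}]
For the upper bounds, let $c=n/b<1$, $I=c-1-\ln c$ and $y=e^I-1$. A \emph{marked tree} is a rooted subtree $T$ of $K_n$ together with a set $M\subseteq V(T)$ containing every vertex that has no children. Its weight is $y^{|M|}$. Let $f(G)$ be the total weight of the marked trees contained in $G$. This function is non-decreasing and supermodular.

Suppose that $G$ has a component of order $L$. For every vertex $v$ and non-empty subset $M$ of this component, a minimal tree containing $M\cup\{v\}$ gives a marked tree rooted at $v$. Hence $f(G)\ge L(e^{IL}-1)$.

Let $a_h$ be the sum of $y^{|M|}b^{-e(T)}$ over the marked trees of height less than $h$ with a given root. Then $a_0=0$, and decomposing at the root gives
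\[
a_{h+1}\le(1+y)(1+a_h/b)^{n}-1\le e^{I+ca_h}-1 .
\]
By induction $a_h\le1/c-1$ for all $h$. By Lemma~\ref{lem:super}, Client can ensure that $L(e^{IL}-1)\le b-n$. Thus $IL<1$ or $e^{IL}\le1+I(b-n)$. If $b=(1+\eps)n$, then $I=\ln(1+\eps)-\eps/(1+\eps)\le\eps^2/2$, and both upper bounds follow.

For the lower bound, fix $c<1$ and $\xi>0$, and let $I=c-1-\ln c$. Choose a large integer $a$, then a much larger integer $r$, and put $k=\lceil cr\rceil-1$. Let $p=\Pr[\mathrm{Bin}(ak,1/r)=a]$. As $r\to\infty$ we have $p\to e^{-ca}(ca)^a/a!\ge e^{-aI}/(e\sqrt a)$, so we may assume that $p\ge e^{-a(I+\xi)}$.

Waiter takes $\lfloor n/\ln^2n\rfloor$ seeds. No tree will exceed order $O(\ln n)$, so $n-o(n)\ge k\lceil b/r\rceil$ vertices stay untouched. To \emph{test} a family of trees is to split it into groups of $r$, abandoning the remainder, and to play a trial in every group. Waiter first performs $a$ tests, each time keeping only the trees that succeed. This leaves $n^{1-o(1)}$ trees with $a$ fresh vertices each.

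He then plays in epochs. In an epoch, each surviving tree spends the $ak$ tokens of its $a$ newest vertices, and older tokens are thrown away. At each of the $ak$ steps, Waiter separately tests every family of trees with the same sequence of outcomes so far in this epoch. A tree survives if it succeeds exactly $a$ times. If $m$ trees enter an epoch, then at least $pm-O(1)$ survive, and each survivor has $a$ new fresh vertices. So some tree survives $\lfloor(1-\xi)\ln n/(a(I+\xi))\rfloor$ epochs. Since $\xi$ is arbitrary, the lower bound follows.
\end{proof}

Above the phase transition, Client's graph has at least $(1-c/2)n$ components simply because it has few edges. His strategy is to prevent too many of them from being tiny.

\begin{proof}[Proof of Theorem~\ref{th:upper}]
Fix $k$, let $\psi(x)=\max\{k-x,0\}$, and define
\[
f(G)=k\,e(G)+\sum_C\psi(|C|),
\]
where $C$ runs over the components of $G$. Adding an edge inside a component increases $f$ by $k$. Adding an edge between components of orders $x$ and $y$ changes $f$ by $k+\psi(x+y)-\psi(x)-\psi(y)$. This quantity lies in $[0,k]$, and by the convexity of $\psi$ it is non-decreasing in $x$ and in $y$. So $f$ is non-decreasing and supermodular.

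The expected number of components of order $j$ in $G(n,1/b)$ is $(t_j+o(1))n$ (see~\cite{ER}). By Lemma~\ref{lem:super}, Client can therefore ensure that his graph $G$ satisfies
\[
f(G)\le\Big(\frac{kc}2+\sum_{j<k}(k-j)t_j+o(1)\Big)n .
\]
Let $L$ be the order of its largest component. As $G$ has at least $n-e(G)$ components,
\[
n-L\ge\sum_C\min\{|C|,k\}-k=\sum_C\big(k-\psi(|C|)\big)-k\ge kn-f(G)-k .
\]
Hence $L\le(\Lambda_k(c)+o(1))n$.

Now let $c=1+\delta$ with $\delta\to0$, and let $\rho>0$ solve $1-\rho=e^{-c\rho}$. The classical identities $\sum jt_j=1-\rho$ and $\sum t_j=1-\rho-c(1-\rho)^2/2$ (see~\cite{ER}) give
\[
\Lambda_k(c)=\rho+k\big(c\rho(1-\rho/2)-\rho\big)+\sum_{j>k}(j-k)t_j .
\]
Here $\rho\sim2\delta$ and $c\rho(1-\rho/2)-\rho\sim\rho^3/12\sim2\delta^3/3$. By Stirling's formula, $t_j\le(2\pi)^{-1/2}j^{-5/2}e^{-j(c-1-\ln c)}$. Taking $k=\lceil z^2/\delta^2\rceil$ for a fixed $z>0$, we get
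\begin{align*}
\limsup\frac{\Lambda(c)}{\delta}&\le2+\frac{2z^2}3+\frac1{\sqrt{2\pi}}\int_{z^2}^\infty(x-z^2)x^{-5/2}e^{-x/2}\,dx\\
&=2+\frac{2z^2}3+\Big(2+\frac{2z^2}3\Big)\Big(\frac{\varphi(z)}z-\overline\Phi(z)\Big)-\frac{2\varphi(z)}{3z},
\end{align*}
where $\varphi$ and $\overline\Phi$ are the standard normal density and upper tail. For $z=0.64$ we have $\varphi(z)=0.32506\ldots$ and $\overline\Phi(z)=0.26108\ldots$, and the bound is $2.495\ldots$.
\end{proof}

We will deduce Theorem~\ref{th:super} from three strategies for Waiter. In the first, he uses trials to concentrate many fresh vertices on few trees. Few rounds are then needed to join these trees, and he can afford to grow them for longer.

\begin{proposition}\label{pr:small}
If $\eps>0$ is a sufficiently small constant, $q=(1-\eps+o(1))n$ and $n$ is sufficiently large, then $\comp(n,q)\ge2.1\eps n$.
\end{proposition}

\begin{proof}
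Let $w=\lceil0.3/\eps\rceil$, $N=\lceil\eps^3n\rceil$ and $J=\lceil2.1/\eps^2\rceil$. Implicit constants in this proof are absolute.

\stage{I} Waiter takes $(w+2)N$ seeds and plays trials with $r=k=w$. A tree is \emph{active} if it holds at least one token and fewer than $w^2$. As long as some $w$ active trees hold the same number of tokens, he plays a trial on them.

\stage{II} He picks $N$ trees holding at least $w^2$ tokens and plays $J$ \emph{laps}. In each lap, every one of these trees is extended once.

\stage{III} He joins these trees using Lemma~\ref{lem:merge}.

\medskip

A trial preserves the total number $w(w+2)N$ of tokens. It increases the sum of the squares of the trees' holdings by $w(w-1)$. No tree ever holds more than $w(w+1)$ tokens. Hence Stage I has at most
\[
\frac{w(w+2)N\cdot w(w+1)}{w(w-1)}=(0.09+O(\eps))\eps n
\]
rounds. In particular, there are always enough untouched vertices for the trials. At the end of the stage fewer than $w^3$ trees are active, so at least $N$ trees hold $w^2$ or more tokens. Each of them has at least $w$ fresh vertices.

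During lap $i$ there are at least $x_i=n-(0.09+O(\eps))\eps n-iN$ untouched vertices. For $i\le J+2$ we have $1-b/x_i\ge0.91\eps-i\eps^3-O(\eps^2)$. By Lemma~\ref{lem:ext}, after $j\le J$ laps every tree has at least $h(j\eps^2)/\eps-O(1)$ fresh vertices, where
\[
h(y)=0.3+0.91y-y^2/2 .
\]
Since $h\ge0.006$ on $[0,2.1]$, every tree always has at least two fresh vertices, and Stage II can be completed.

Let $S_i$ be the set of vertices added to the $i$th tree in Stage II. Whenever a vertex joins $S_i$ before the last lap, put into $E_i$ its edges to the currently fresh vertices of the other $N-1$ trees. These edges are free and are not offered later in Stage II. The sets $E_i$ are disjoint, and
\[
|E_i|\ge(N-1)\sum_{j=1}^{J-1}\Big(\frac{h(j\eps^2)}\eps-O(1)\Big)=\Big(\int_0^{2.1}h(y)\,dy-O(\eps)\Big)n\ge1.05n ,
\]
as the integral equals $1.093\ldots$. Let $Y$ be the set of vertices added in the last lap, and let $R$ consist of all edges inside $Y$. These edges are free as well. By Lemma~\ref{lem:merge}, Waiter can join all but $o(n)$ of the trees. The resulting component has at least $(N-o(n))(w+J)\ge2.1\eps n$ vertices.
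\end{proof}

The second strategy starts from a count. If Waiter grows a single tree $T$ and uses every edge meeting it, then $|T|b\approx|T|(n-|T|/2)$, that is, $|T|\approx2(n-b)$. This is the bound of~\cite[Theorem 3.3]{BHKL}, and Stage II below is a variant of the strategy used there. Our gain comes from also using some edges which do not meet $T$.

\begin{proposition}\label{pr:all}
If $1<c<3/2$ is fixed and $n=(c+o(1))b$, then $\comp(n,q)\ge2(n-b)+\Omega(n)$.
\end{proposition}

\begin{proof}
Fix an integer $w>1/(c-1)$ and a sufficiently small constant $\delta>0$. Implicit constants in this proof depend only on $c$.

\stage{I} Waiter takes $4\lfloor\delta b\rfloor$ seeds and plays trials with $r=k=2$. He pairs up the seeds and plays a trial in each pair, and then does the same with the seeds that failed. Let $D$ be the set of the $\lfloor\delta b\rfloor$ seeds that failed twice. He extends each of the other trees until it has $w$ fresh vertices, and calls it \emph{special}.

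\medskip

There are always at least $(1+c)b/2$ untouched vertices in this stage. So the extensions can be played, and by Lemma~\ref{lem:ext} the special trees have order at most some constant $K=K(c)$.

\stage{II} Waiter chooses one untouched vertex as the initial tree $T$. He splits the other untouched vertices into a set $P$ of size $b$ and a set $B$. Let $Z$ denote the current number of free edges between $T$ and $P$. These edges are always offered in the order in which their ends joined $T$. In each round Waiter follows the first rule that applies, and he stops when none does.
\begin{enumerate}[(a)]
\item If a special tree outside $T$ has at least $b$ free edges to $T$, he offers $b$ of them.
\item If $Z\ge b$, he offers $b$ free edges between $T$ and $P$.
\item If $B\ne\emptyset$, he removes a vertex $v$ from $B$ and offers all its free edges to $T$. He completes the offer to $b$ edges with free edges between $T$ and $P$. If $v$ does not join $T$, he then moves $v$ to $P$.
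\end{enumerate}
A vertex of $P$ that joins $T$ is removed from $P$.

\medskip

We first check that rule (c) can be followed. Write $|T|=sb$. Every edge offered in Stage II meets $T$, and this stage has had at least $|T|-O(\delta b)$ rounds. So $s-O(\delta)\le s(c-s/2)$, which gives
\begin{equation}\label{eq:s}
s\le2(c-1)+O(\delta)<1 .
\end{equation}
Let $t$ be the number of vertices of $T$ outside the special trees. Then $b-t\le|P|\le b$, so $|P|=\Omega(b)$. Every round adds at most $K$ vertices to $T$, and one of them has free edges to all of $P\cup B$. Hence $Z\ge|P|\ge b-t$ at the start of each round. A vertex of $B$ has at least $t$ and at most $|T|<b$ free edges to $T$. Thus rule (c) is feasible.

When Waiter stops, $B$ is empty. Each of its vertices caused a round, so $t\ge(c-1-O(\delta))b>b/w$. A special tree outside $T$ would have at least $wt>b$ free edges to $T$. So all special trees have joined $T$.

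We claim that only $O(\delta^{3/2}b^2)$ edges inside $T$ remain free. Edges between vertices of special trees contribute $O(\delta^2b^2)$. Since rule (a) has priority, a special tree has at most $b+O(\delta b)$ free edges to $T$ just before it joins. So these rounds leave $O(\delta^2b^2)$ free edges in total. A vertex joining from $B$ leaves none. It remains to consider vertices joining from $P$.

Rule (a) increases $Z$ by $O(\delta b^2)$ in total, and after a round of type (c) we have $Z<2b$. In the $i$th round of type (b) the size of $P$ drops to $b-i$, so $Z$ drops by at least $i$. It follows that $Z=O(\delta b^2)$ at all times, and that only $O(\sqrt\delta\,b)$ rounds of type (b) start with $Z\ge3b$.

Let $x$ be the oldest vertex of $T$ with a free edge to $P$, and suppose that $m$ rounds have been played since it joined. A vertex entering $P$ has no free edges to the vertices that were already in $T$. So $x$ has had a free edge to $P$ ever since it joined, and edges from newer vertices of $T$ to the present set $P$ were offered only as edges at $v$ under rule (c). For each $0\le i<m$, the vertices that joined $i$ rounds ago therefore include one with at least $|P|-i$ free edges to $P$. Hence $Z\ge\sum_{i<m}\max\{|P|-i,0\}$. As $|P|=\Omega(b)$ and $Z=O(\delta b^2)$, this gives $m=O(Z/b)$. So every vertex of $P$ has at most $K(m+1)=O(1+Z/b)$ free edges to $T$. Summing over the rounds, the vertices joining from $P$ leave $O(b)+O(\sqrt\delta\,b)\cdot O(\delta b)$ free edges. This proves the claim.

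At the end, Client's graph consists of $T$ and isolated vertices. So $|T|-1$ rounds have been played, each using at most $b+1$ edges. All but $O(\delta^{3/2}b^2)$ of the edges of $K_n-D$ which meet $T$ have been offered, and so have at least $b|D|$ edges meeting $D$. Therefore
\[
s\ge s(c-\delta-s/2)+\delta-O(\delta^{3/2}).
\]
By~\eqref{eq:s} this gives $s\,(s/2-c+1)\ge\delta(1-s)-O(\delta^{3/2})=\Omega(\delta)$. Hence $s\ge2(c-1)+\Omega(\delta)$, as required.
\end{proof}

The third strategy matches Theorem~\ref{th:upper}. Waiter imitates the random graph process, except that he never offers an edge between two components that are destined for the giant. We will see that the edges saved in this way are exactly enough to join those components. Put $\ell(c)=\min\{c/2,\,c-1+e^{-c}\}$, and let $c_1=1.5936\ldots$ be the positive root of $e^{-x}=1-x/2$. Then $\ell(c)=c/2$ if and only if $c\ge c_1$.

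\begin{proposition}\label{pr:exact}
Let $1.499\le c<c'<2$ and $\gamma>0$ be fixed, and let $b'=\lceil n/c'\rceil$. If $q+1\le b'-\gamma n$, then $\comp(n,q)\ge(\ell(c)-o(1))n$.
\end{proposition}

\begin{proof}
Define $\beta$ and $\tau$ as follows.
\begin{align*}
&\text{Case A } (c\ge c_1): &&\beta=e^c(1-c/2), &&\tau=c;\\
&\text{Case B } (c<c_1): &&\beta=1, &&\tau=c+2e^c-(2-c)e^{2c}.
\end{align*}
In both cases $0<\beta\le1$, $\tau\le c$ and
\begin{equation}\label{eq:param}
\beta e^{-c}+\tfrac12\beta^2(c-\tau)e^{-2c}=1-c/2 .
\end{equation}
Let $\theta=1-\beta$, and for $0\le t\le c$ let
\[
u(t)=\frac\beta{1+\beta t},\qquad m(t)=\beta-u(t),\qquad
Q(t)=\int_0^t(c-s)u(s)^2\,ds=c\beta-(c-t)u(t)-\ln(1+\beta t).
\]
Write $u_0=u(\tau)$ and $Q_0=Q(\tau)$. In Case B, the numbers $\tau$, $Q(0.41)$ and $Q(c/2)$ increase with $c$. Evaluating them at $c=1.499$ gives $\tau>0.41$, and
\begin{equation}\label{eq:num}
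u_0(c-\tau)<1,\qquad Q_0>0.38,\qquad Q(c/2)>1/2\qquad\text{in Case B.}
\end{equation}

Waiter gives every edge two labels, $\lambda\in(0,c']$ and $\mu\in(0,1]$, with the following property.
\begin{quote}
(U) For all vertex sets $X,Y$ and all intervals $J\subseteq(0,c']$ and $J'\subseteq(0,1]$, the number of pairs $(x,y)\in X\times Y$ such that $xy$ is an edge with $\lambda\in J$ and $\mu\in J'$ is $|X||Y||J||J'|\,b'/n+O(n^{3/2})$.
\end{quote}
Independent uniform labels satisfy (U) with positive probability, by Hoeffding's inequality and a union bound over the sets and over intervals whose ends are multiples of $1/n$. Edges with $\lambda>c$ are kept for Stage IV. To \emph{sweep} an interval is to split it into $\lceil n^{1/10}\rceil$ equal \emph{windows} and to treat them from left to right. Partition the vertices into sets $A$ and $B$ with $|B|=\lfloor\beta n\rfloor$.

\stage{I} Waiter sweeps $(0,\tau]$. In each window, for as long as he can, he offers $b'$ free edges with $\lambda$ in the window which join isolated vertices of $B$.

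\medskip

Client obtains a matching $M$. Let $U=B\setminus V(M)$. A \emph{core} is a vertex of $A$ or an edge of $M$. For $x\in V(M)$ let $t_x$ be the right end of the window in which $x$ was matched. Put $t_x=0$ for $x\in A$ and $t_x=c$ for $x\in U$. An edge $xy$ is \emph{spare} if $\min\{t_x,t_y\}<\lambda(xy)\le c$. Spare edges are free at this point.

\stage{II} This stage is played only in Case B. Waiter sweeps $(\tau,c]$. In each window and for each pair $i\le j\le\ln n$, for as long as he can, he offers $b'$ free edges with $\lambda$ in the window which join two distinct components in $U$ of orders $i$ and $j$. A component which has received an edge is left out for the rest of that window.

\stage{III} Waiter attaches components in $U$ to cores. In each component of order at least $3$ (these occur only in Case B) he chooses three vertices. He offers their spare edges to $V(M)$ with $\mu\le1/(3Q_0)$, provided that there are at least $q+1$ of them.

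Next he sweeps $(0,1]$. In each window and for $j=1,2$, for as long as he can, he offers $b'$ spare edges with $\mu$ in the window between $V(M)$ and the unattached components of order $j$. Finally he performs a second such sweep with $A$ in place of $V(M)$.

\stage{IV} Waiter joins the components containing cores, using Lemma~\ref{lem:merge}.

\bigskip

\noindent\emph{The outcome of Stages I--III.} We use a deterministic form of the differential equation method~\cite{Wor}. A window of length $\eta=O(n^{-1/10})$ has $O(\eta n)$ rounds, by (U). These rounds affect components with $O(\eta n\ln n)$ vertices in total. By (U) again, $O(\eta^2n^2\ln n)$ edges of the window meet these vertices. So the number of rounds of each kind in the window is the number predicted by (U) from the position at its start, up to an error $O(\eta^2n\ln n)$. When counting spare edges we apply (U) to each value of $t_x$ separately, which stays within this error. Even after multiplication by a power of $\ln n$, the errors sum to $o(n)$ over a sweep. By Gronwall's inequality, each quantity below therefore follows its differential equation up to $o(1)$.

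In Stage I, the number of isolated vertices of $B$, divided by $n$, follows $u'=-u^2$. So $(m(t)+o(1))n$ vertices are matched by time $t$, and $\sum_{x\in V(M)}(c-t_x)=(Q_0+o(1))n$.

In Stage II, let $n_jn$ be the number of components of order $j$ in $U$, and let $\chi=\sum_jj^2n_j$. A round joining components of orders $i$ and $j$ increases $\chi$ by $2ij/n$. So $\chi$ is bounded above by the solution of $\chi'=\chi^2$ with $\chi(\tau)=u_0$, and it stays bounded by~\eqref{eq:num}. In particular, only $o(n)$ vertices lie in components of order larger than $\ln n$. The other equations are thus $n_1'=-u_0n_1$ and $n_2'=n_1^2/2-2u_0n_2$. In both cases Stage III starts, up to $o(1)$, with
\[
n_1=u_0e^{-u_0(c-\tau)},\qquad n_2=\tfrac12u_0^2(c-\tau)e^{-2u_0(c-\tau)} .
\]

In Case B we have $1/(3Q_0)<1$. By (U), all but $o(n)$ vertices of $U$ have $b'/3+o(n)$ spare edges to $V(M)$ with $\mu\le1/(3Q_0)$. So all but $o(n)$ components of order at least $3$ are attached, each by a round using $b'+o(n)$ edges. Since $\chi$ is bounded, the exceptions contain $o(n)$ vertices by the Cauchy--Schwarz inequality.

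For $j=1,2$, the number of unattached components of order $j$ decays at rate $jQ_0$ in the first sweep and at rate $jc\theta$ in the second. Now $u_0(c-\tau)+Q_0+c\theta=c-\ln(1+\beta\tau)$. Hence, up to $o(n)$, the unattached components are $\beta e^{-c}n$ isolated vertices and $\frac12\beta^2(c-\tau)e^{-2c}n$ isolated edges. By~\eqref{eq:param} there are $(1-c/2+o(1))n$ of them. The union $W$ of the components containing cores has $(\ell(c)+o(1))n$ vertices.

\medskip

\noindent\emph{The saved edges.} Let $v\in U$ be an attached vertex. Let $\sigma_v$ and $\sigma'_v$ be the right ends of the last windows in which $v$ took part in the first and in the second sweep of Stage III, with value $0$ if it took no part. For the three chosen vertices of a larger component, put $\sigma_v=1/(3Q_0)$ instead. Let $F$ consist of the spare edges between cores and, for every attached $v$, of its spare edges to $V(M)$ with $\mu>\sigma_v$ and to $A$ with $\mu>\sigma'_v$. All edges of $F$ are free and lie inside $W$. By the estimates above, all but $o(n^2)$ of the other edges with $\lambda\le c$ have been used.

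For a family $\cS$ of cores, let $F(\cS)$ be the set of edges of $F$ that meet no core outside $\cS$. We will prove that
\begin{equation}\label{eq:hall}
|F(\cS)|\le b'|\cS|+o(n^2)\quad\text{for every }\cS .
\end{equation}
First we count $F$ itself. Let $N$ be the number of cores. Client's graph is a forest with $N+(1-c/2+o(1))n$ components, so $cn/2-N+o(n)$ rounds have been played. There are $b'cn/2+o(n^2)$ edges with $\lambda\le c$. Hence
\begin{equation}\label{eq:total}
|F|=b'N+o(n^2).
\end{equation}

Let $p=\frac1n\sum(1-\sigma_v)$ and $p'=\frac1n\sum(1-\sigma'_v)$, with both sums over the attached vertices. Suppose that $\cS$ consists of $\alpha n$ vertices of $A$ and of edges of $M$ covering a set $S$. We apply (U) to the classes of vertices with equal values of $t_x$, $\sigma_v$ or $\sigma'_v$. This shows that $(|F(\cS)|/b'-|\cS|)/n$ equals
\[
\alpha\Big(\frac{c\alpha}2+cp'-1\Big)+\frac1n\sum_{x\in S}\Big(c\alpha+(c-t_x)p-\frac12\Big)+\frac1{n^2}\sum_{\{x,y\}\subseteq S}\big(c-\min\{t_x,t_y\}\big)+o(1).
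\]
For given $\alpha$ and $|S|$, this is largest when $S$ consists of the vertices matched first, say up to time $t$. It then equals $X(\alpha,t)+o(1)$, where
\[
X(\alpha,t)=\alpha\Big(\frac{c\alpha}2+cp'-1\Big)+\int_0^tg_\alpha(s)u(s)^2\,ds,\qquad
g_\alpha(s)=c\alpha+Q(s)+(c-s)p-\frac12 .
\]
So we must show that $X\le o(1)$ on $[0,\theta]\times[0,\tau]$. We know that $X(0,0)=0$, and that $X(\theta,\tau)=o(1)$ by~\eqref{eq:total}. As $X$ is convex in $\alpha$, it suffices to consider $\alpha\in\{0,\theta\}$.

We use two observations. First, $g_\alpha$ is concave, because $Q'$ is decreasing. Hence
\begin{equation}\label{eq:ends}
g_\alpha(\tau)\ge0\quad\Longrightarrow\quad X(\alpha,t)\le\max\{X(\alpha,0),X(\alpha,\tau)\}\ \text{ for all } 0\le t\le\tau .
\end{equation}
Second, change the variable from $s$ to $m=m(s)$. Then $dm=u^2\,ds$, and $dQ/dm=c-s$ is a non-negative concave function of $m$. The centroid of the region under such a function on $[0,m(t)]$ has abscissa at least $m(t)/3$. This gives $\int_0^tQu^2\,ds\le\frac23Q(t)m(t)$. Since also $Q(t)\le c\,m(t)$, we obtain
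\begin{equation}\label{eq:cent}
X(0,t)\le m(t)\Big(\frac23Q(t)+cp-\frac12\Big).
\end{equation}

\emph{Case B.} Here $\theta=0$, so by~\eqref{eq:ends} it is enough to show that $g_0(\tau)\ge0$. This is clear if $Q_0\ge1/2$. Otherwise $\tau<c/2$ by~\eqref{eq:num}. From~\eqref{eq:cent} and $X(0,\tau)=o(1)$ we get $cp\ge\frac12-\frac23Q_0-o(1)$. Therefore
\[
g_0(\tau)\ge Q_0+\frac{cp}2-\frac12\ge\frac23Q_0-\frac14-o(1)>0 .
\]

\emph{Case A.} Here $\tau=c$. The function $ce^c(1-c/2)$ decreases on $[c_1,2]$, so $\beta c\le c_1$. In particular $cu_0=\beta c/(1+\beta c)<2/3$.

Let $\alpha=\theta$. We have $g_\theta(c)=c-\ln(1+\beta c)-1/2>0$, so by~\eqref{eq:ends} we only need to bound $X(\theta,0)$. If $c\theta\ge1/2$, then $g_\theta\ge0$ everywhere, and $X(\theta,0)\le X(\theta,c)=o(1)$. If $c\theta<1/2$, then $p'\le u_0+o(1)$ gives $X(\theta,0)\le\theta(\frac14+\frac23-1+o(1))\le0$.

Let $\alpha=0$, and suppose first that $Q_0<1/2$. Then
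\[
p=u_0\int_0^1(1-e^{-Q_0\sigma})\,d\sigma+o(1)\le u_0Q_0/2+o(1),
\]
so $cp\le1/6+o(1)$, and~\eqref{eq:cent} gives $X(0,t)\le o(1)$. If $Q_0\ge1/2$, then by~\eqref{eq:ends} we only need to bound $X(0,c)$. For this we repeat the count behind~\eqref{eq:total} inside $B$, at the end of the first sweep of Stage III. The set $B$ spans $b'c\beta^2n/2+o(n^2)$ edges with $\lambda\le c$. At that moment it consists of $|M|$ trees containing cores and $(u_0e^{-Q_0}+o(1))n=(\beta e^{-\beta c}+o(1))n$ isolated vertices. Hence
\[
X(0,c)=\beta\big(\beta c/2-1+e^{-\beta c}\big)+o(1).
\]
The function $x/2-1+e^{-x}$ is convex and vanishes at $0$ and at $c_1$. As $\beta c\le c_1$, we get $X(0,c)\le o(1)$. This completes the proof of~\eqref{eq:hall}.

\medskip

\noindent\emph{Stage IV.} By~\eqref{eq:hall} and the defect form of Hall's theorem, we can assign all but $o(n^2)$ edges of $F$ to cores which they meet, with at most $b'$ edges per core. By~\eqref{eq:total}, all but $o(n)$ cores then receive at least $b'-o(n)\ge b+\gamma n/2$ edges. Apply Lemma~\ref{lem:merge} with the cores as the sets $S_i$, with $Y=W$, and with $R$ the set of edges inside $W$ having $\lambda>c$. Condition (ii) holds by (U). Waiter thus forces a component with $|W|-o(n)=(\ell(c)-o(1))n$ vertices.
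\end{proof}

It remains to collect the pieces.

\begin{proof}[Proof of Theorem~\ref{th:super}]
We have $\Lambda_1(c)=c/2$ and $\Lambda_2(c)=c-1+e^{-c}$, so the upper bound in (i) follows from Theorem~\ref{th:upper}. For the lower bound, apply Proposition~\ref{pr:exact} with both parameters slightly smaller than $c$, and use the continuity of $\ell$.

Part (ii) follows from Proposition~\ref{pr:all} if $c<3/2$. If $3/2\le c<2$, it follows from (i), because $\ell(c)>2-2/c=2\eps$. Indeed, $c/2+2/c>2$, and for $c\le c_1$ we have $c+2/c+e^{-c}>2\sqrt2+0.2>3$.

Part (iii) follows from Proposition~\ref{pr:small} and Theorem~\ref{th:upper}, as $c-1\sim\eps$ when $\eps\to0$.
\end{proof}

\section{Forcing a cycle}\label{sec:cyc}

Client's half of Theorem~\ref{th:cycle} is the potential argument of~\cite{BHKL}, with the sum evaluated exactly. The new part is that Waiter loses nothing against it. He forces as many short paths as the random graph has, and saves every edge that would close one of them. Once he has saved $b$ such edges, he offers them together.

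\begin{proof}[Proof of Theorem~\ref{th:cycle}]
If $b\ge\kappa n$, then the expected number of cycles in $G(n,1/b)$ is at most $\sum_{k=3}^n(n/b)^k/(2k)<1$. By Lemma~\ref{lem:super}, Client can avoid all cycles.

For the second statement, we may assume by monotonicity that $n/b\to c$ for some constant $c>1/\kappa$. Fix $L$ with $\sum_{k=3}^Lc^k/(2k)>1$, and then a large integer $m$. Take disjoint vertex sets $V_1,\dots,V_m$ of size $h=\lfloor n/m\rfloor$, and let $\lambda=h/b=c/m+o(1)$. Implicit constants may depend on $m$.

A \emph{pattern} is a sequence $(i_1,\dots,i_k)$ of distinct indices. A path has this pattern if it has $k$ vertices and its $t$th vertex lies in $V_{i_t}$ for every $t$. Client's graph will be a matching between any two parts, so the paths with a given pattern will be pairwise disjoint. The \emph{type} of a vertex is the set of patterns of Client's paths starting at it. An edge is \emph{closing} if its ends are joined by a path of Client which has a pattern. There are $O(1)$ types, and at most $Kn$ closing edges for some constant $K$.

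\stage{I} Waiter treats the pairs $\{i,j\}$ of indices in some fixed order. At the start of the step $\{i,j\}$ he determines the types and the closing edges. For every two type classes $X\subseteq V_i$ and $Y\subseteq V_j$ he plays
\[
\max\Big\{0,\Big\lfloor\frac{(1-\lambda)^2|X||Y|-Kn}{b}\Big\rfloor\Big\}
\]
rounds. In each of them he offers $b$ free non-closing edges between vertices of $X$ and $Y$ which have not yet been matched in this step.

\stage{II} If Client's graph is still a forest, Waiter offers $b$ free closing edges.

\medskip

In one step, at most $\sum_Y|X||Y|/b=\lambda|X|$ vertices of a class $X$ are matched, and likewise for $Y$. So at least $(1-\lambda)^2|X||Y|-Kn$ non-closing edges join unmatched vertices of $X$ and $Y$, and Stage I can be played. Consequently, if $X^*\subseteq V_i$ and $Y^*\subseteq V_j$ are unions of type classes, then Client takes at least $(1-\lambda)^2|X^*||Y^*|/b-O(1)$ edges between them.

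Put $\nu=\lambda(1-\lambda)^2$. We claim that, once all consecutive pairs of a pattern with $k$ terms have been treated, Client has at least $h\nu^{k-1}-O(1)$ paths with this pattern. This is clear for $k=1$. For $k>1$, the consecutive pair treated last splits the pattern into two shorter ones. The relevant ends of the paths with these two patterns form unions of type classes $X^*$ and $Y^*$. Every edge Client takes between them creates a path with the full pattern. By induction there are at least
\[
(1-\lambda)^2h^2\nu^{k-2}/b-O(1)=h\nu^{k-1}-O(1)
\]
such edges, which proves the claim.

Consider a cycle of length $3\le k\le L$ in the complete graph on the indices, and let $\{i,j\}$ be its edge that is treated last. The rest of the cycle is a pattern. At the start of the step $\{i,j\}$, Client has at least $h\nu^{k-1}-O(1)$ paths with this pattern. The edges joining their ends are free at that moment, and they are never offered in Stage I. If Client's graph remains a forest, then different paths yield different edges. So the number of free closing edges after Stage I is at least
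\[
\sum_{k=3}^L\frac{m(m-1)\cdots(m-k+1)}{2k}\,h\nu^{k-1}-O(1)
=b\sum_{k=3}^L\frac{m(m-1)\cdots(m-k+1)\lambda^k}{2k}(1-\lambda)^{2k-2}-O(1).
\]
For large $m$ the last sum is close to $\sum_{k=3}^Lc^k/(2k)>1$. Hence Waiter can play Stage II, and whichever edge Client takes closes a cycle.
\end{proof}

\section{Concluding remarks and open problems}\label{sec:open}

\noindent\textbf{The giant component.} For fixed $c$ and $q\sim n/c$, the asymptotic value of $\comp(n,q)$ is now known when $c<1$ and when $c\ge3/2$. We have not determined it for $1<c<3/2$, where our upper and lower bounds do not meet.

\begin{question}
Is $\comp(n,q)=(\Lambda(c)+o(1))n$ for every $1<c<2$?
\end{question}

The natural extension of Proposition~\ref{pr:exact} would use larger cores. The total number of saved edges would again be right. The difficulty is to distribute them evenly enough for the analogue of~\eqref{eq:hall} to hold.

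\bigskip

\noindent\textbf{The critical window.} Theorem~\ref{th:sub} gives $\comp(n,q)=O(n^{2/3})$ for $q\ge n+n^{2/3}$. The strategies for Waiter given here need many interchangeable components, and they say nothing about $q=n$. We do not know whether $\comp(n,n)$ has the random graph order $n^{2/3}$.

\bigskip

\noindent\textbf{Hamiltonicity.} Theorem~\ref{th:cycle} makes the first part of~\cite[Theorem 1.4]{BHKL} asymptotically optimal. We have not improved its second part. The threshold biases for Hamiltonicity and pancyclicity are linear in $n$, and their leading constants remain unknown.

\begin{thebibliography}{99}
\bibitem{AN} M. Aizenman and C. M. Newman, Tree graph inequalities and critical behavior in percolation models, \emph{J. Statist. Phys.} 36 (1984), 107--143.
\bibitem{AGN} S. Antoniuk, C. Grosu and L. Narins, On the connectivity Waiter-Client game, arXiv:1510.05852.
\bibitem{Beck} J. Beck, Positional games and the second moment method, \emph{Combinatorica} 22 (2002), 169--216.
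\bibitem{TTT} J. Beck, \emph{Combinatorial Games: Tic-Tac-Toe Theory}, Cambridge University Press, 2008.
\bibitem{BHKL} M. Bednarska-Bzd\c ega, D. Hefetz, M. Krivelevich and T. \L uczak, Manipulative waiters with probabilistic intuition, \emph{Combin. Probab. Comput.} 25 (2016), 823--849; arXiv:1407.8391.
\bibitem{CV} T. C. Christofides and E. Vaggelatou, A connection between supermodular ordering and positive/negative association, \emph{J. Multivariate Anal.} 88 (2004), 138--151.
\bibitem{ER} P. Erd\H os and A. R\'enyi, On the evolution of random graphs, \emph{Publ. Math. Inst. Hungar. Acad. Sci.} 5 (1960), 17--61.
\bibitem{ES} P. Erd\H os and J. L. Selfridge, On a combinatorial game, \emph{J. Combin. Theory Ser. A} 14 (1973), 298--301.
\bibitem{HKSS} D. Hefetz, M. Krivelevich, M. Stojakovi\'c and T. Szab\'o, \emph{Positional Games}, Birkh\"auser, 2014.
\bibitem{HKT} D. Hefetz, M. Krivelevich and W. E. Tan, Waiter-Client and Client-Waiter planarity, colorability and minor games, \emph{Discrete Math.} 339 (2016), 1525--1536.
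\bibitem{JLR} S. Janson, T. \L uczak and A. Ruci\'nski, \emph{Random Graphs}, Wiley, 2000.
\bibitem{Nen} R. Nenadov, Probabilistic and game thresholds, arXiv:2610.30730.
\bibitem{Wor} N. C. Wormald, Differential equations for random processes and random graphs, \emph{Ann. Appl. Probab.} 5 (1995), 1217--1235.
\end{thebibliography}

\end{document}
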